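\documentclass{article}

\usepackage{amsmath, amssymb, amsthm}

\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\p}{\mathbf{p}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\K}{\mathbf{K}}
\newcommand{\al}{\boldsymbol{\alpha}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\LN}{\Lambda_+^{\otimes N}}
\DeclareMathOperator{\Dom}{Dom}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Stability of Brown--Ravenhall Atoms\\ without Partitions of Unity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorems of Morozov and Vugalter on the Brown--Ravenhall atom with $N$ electrons and subcritical nuclear charge $Z$: the HVZ theorem, and the existence of infinitely many eigenvalues below the essential spectrum, here for $N<Z+1$. Plane waves take the place of cut--off functions, and the non--locality of the model is controlled by one inequality for $4\times4$ matrices.
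\end{abstract}

\section{Introduction}

An atom keeps its electrons because it costs energy to remove one of them. In spectral terms, the Hamiltonian should have eigenvalues below the ionization threshold, and its essential spectrum should begin at that threshold. For Schr\"odinger operators the first property goes back to T.~Kato \cite{Kato1951} (helium) and G.~Zhislin \cite{Zhislin}. The second is the HVZ theorem \cite{Zhislin, vanWinter, Hunziker}.

The relativistic model of G.~Brown and D.~Ravenhall \cite{BR} confines each electron to the positive spectral subspace of the free Dirac operator. W.~Evans, P.~Perry and H.~Siedentop \cite{EPS} found the largest nuclear charge for which it is semibounded, and C.~Tix \cite{Tix} showed that it is positive up to that charge. Both properties above were established for this model by S.~Morozov and S.~Vugalter \cite{MV}. An HVZ theorem without the Pauli principle was obtained independently by D.~Jakuba\ss a--Amundsen \cite{JA}. Later S.~Morozov \cite{M1} treated general potentials and symmetries, and O.~Matte and E.~Stockmeyer \cite{MS} treated projectors that contain external fields.

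The proofs in \cite{MV, M1, MS} localize the electrons in space, so they have to commute the non--local projector with cut--off functions or exponential weights. In \cite{MV, M1} this is done through its Bessel function kernel and the theory of singular integrals, and in \cite{MS} through weighted resolvent estimates. For Schr\"odinger operators with repulsive interaction, M.~Lewin \cite[Section~2.2]{Lewin} has given a short proof of the HVZ theorem of another kind. It rests on compactness and lower semicontinuity in a weak topology for states on Fock space.

The proof below needs none of these tools. We multiply an approximate eigenfunction by $e^{i\bk\cdot\x_N}-1$. This factor has three advantages over a cut--off function: it only shifts momenta, so that its commutator with the projector is a matrix computation; it cancels the attraction of the nucleus up to $O(|\bk|)$; and it measures exactly the quantity that appears in the Kolmogorov--Riesz compactness criterion. The hard half of the HVZ theorem then reduces to one inequality, Lemma~\ref{boost lemma}. The easy half and the existence of eigenvalues follow from two identities for adding an electron, Lemma~\ref{adding lemma}. They require no separation of supports and no decay estimates.

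Several of the ideas have a history. Testing the eigenvalue equation with a function of one electron, and bounding the energy of the others from below, is familiar from R.~Ahlrichs \cite{Ahlrichs} and E.~Lieb \cite{Lieb}. The closest precedent for Lemma~\ref{boost lemma} is Morozov's proof of exponential decay \cite[Section~4]{M2}, where this is done for the present model with an exponential weight. Momentum translations were used to prove decay by J.--M.~Combes and L.~Thomas \cite{CT}. They are combined with the Kolmogorov--Riesz criterion in the algebraic approach to the essential spectrum of V.~Georgescu and his coauthors \cite{GI, DG}. Lemma~\ref{projector lemma} is an elementary case of the argument of C.~Davis and W.~Kahan \cite{DK}. The trial states of Section~\ref{eigenvalues} are those of Zhislin, as adapted in \cite{MV}. Our contribution is the direct compactness argument of Section~\ref{hard part} and the shorter treatment of these trial states.

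\section{Preliminaries}

Let $D=\al\cdot\p+\beta$, $\p=-i\nabla$, be the free Dirac operator in $L_2(\R^3,\C^4)$, where $\al=(\alpha_1,\alpha_2,\alpha_3)$ and $\beta$ are the Dirac matrices. In momentum space $D$ and its spectral projectors $\Lambda_\pm$ act as the matrices
\[
D(\p)=\al\cdot\p+\beta,\qquad \Lambda_\pm(\p)=\frac12\pm\frac{D(\p)}{2e(\p)},\qquad e(\p):=\sqrt{1+|\p|^2}.
\]
Thus $D(\p)\Lambda_\pm(\p)=\pm e(\p)\Lambda_\pm(\p)$. With $\alpha>0$ the fine structure constant, we assume as in \cite{MV} that
\[
0\leqslant\alpha Z<\alpha Z_c:=2\Big(\frac\pi2+\frac2\pi\Big)^{-1}.
\]
Inner products are linear in the second argument, and $\|\cdot\|$ is the $L_2$--norm. Let $P_A$ be the orthogonal projector onto the antisymmetric functions in $L_2(\R^{3N},\C^{4^N})$. The state space is $\mathfrak H^N:=P_A\LN L_2(\R^{3N},\C^{4^N})$. On all of $H^{1/2}=H^{1/2}(\R^{3N},\C^{4^N})$ we consider the form
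\[
q_N[u,v]:=\Big\langle u,\Big(\sum_{n=1}^N\Big(D_n-\frac{\alpha Z}{|\x_n|}\Big)+\sum_{n<j}\frac{\alpha}{|\x_n-\x_j|}\Big)v\Big\rangle,
\]
where $D_n$ is $D$ acting on the $n^{th}$ electron. It is bounded on $H^{1/2}$ by Kato's inequality $|\x|^{-1}\leqslant\frac\pi2|\p|$ \cite[V.5.33]{Kato1966}. The one--electron inequality $\Lambda_+(D-\alpha Z_c/|\x|)\Lambda_+\geqslant0$ of \cite{Tix} gives
\begin{equation}\label{coercive}
q_N[\psi,\psi]\geqslant\Big(1-\frac Z{Z_c}\Big)\sum_{n=1}^N\langle\psi,e(\p_n)\psi\rangle,\qquad\psi\in\mathfrak H^N\cap H^{1/2}.
\end{equation}
So $q_N$ is closed on $\mathfrak H^N\cap H^{1/2}$. The associated selfadjoint operator in $\mathfrak H^N$ is the Brown--Ravenhall operator $\cH_N$, and $E_N:=\inf\sigma(\cH_N)$. We also put $\mathfrak H^0:=\C$, $\cH_0:=0$, $q_0:=0$ and $E_0:=0$.

\begin{theorem}\label{HVZ}
For every $N\geqslant1$ one has $\sigma_{\mathrm{ess}}(\cH_N)=[E_{N-1}+1,\infty)$.
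\end{theorem}

\begin{theorem}\label{binding}
If $1\leqslant N<Z+1$, then $\cH_N$ has infinitely many eigenvalues below $E_{N-1}+1$.
\end{theorem}

\begin{remark}
These statements contain Theorems 1 and 2 of \cite{MV}, which assume $N>1$ and $N\leqslant Z$, respectively. Once $\cH_N$ is defined, the proofs use only Weyl's criterion, the min--max principle, Hardy's inequality $\||\x|^{-1}f\|\leqslant2\|\nabla f\|$ in $\R^3$, and the Kolmogorov--Riesz theorem, which is stated in Section~\ref{completion}.
\end{remark}

Throughout we single out the last electron and write $\y:=\x_N$. On functions of $N$ electrons, the operators $D$, $\Lambda_\pm$, $\al$ and $\p$ without an index act on this electron. Then
\begin{equation}\label{splitting}
q_N[u,v]=q'[u,v]+\langle u,(D+U)v\rangle,\qquad U:=-\frac{\alpha Z}{|\y|}+\sum_{n<N}\frac{\alpha}{|\y-\x_n|}.
\end{equation}
Here $q'$ is $q_{N-1}$ in the first $N-1$ electrons, integrated over the position and summed over the spinor index of the last one. In particular, $q'[u,Bv]=q'[B^*u,v]$ for $B=\Lambda_\pm$ and for $B=e^{i\bk\cdot\y}$, and these operators preserve $H^{1/2}$. Permutation invariance gives $q_N[P_Au,v]=q_N[u,P_Av]$. Hence
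\begin{equation}\label{weak equation}
q_N[u,\psi]=\langle u,\cH_N\psi\rangle,\qquad\psi\in\Dom\cH_N,\quad u\in\LN H^{1/2},
\end{equation}
whether or not $u$ is antisymmetric.

Section~\ref{lemmata} collects three lemmata. The two inclusions in Theorem~\ref{HVZ} occupy Sections~\ref{easy part} and \ref{hard part}, and Theorem~\ref{binding} occupies Section~\ref{eigenvalues}.

\section{Technical Lemmata}\label{lemmata}

\subsection{Projector Estimate}

\begin{lemma}\label{projector lemma}
For all $\p,\bk\in\R^3$ the matrix norm of $\Lambda_-(\p+\bk)\Lambda_+(\p)$ is at most $|\bk|/e(\p+\bk)$.
\end{lemma}

\begin{proof}
Multiply $D(\p+\bk)-D(\p)=\al\cdot\bk$ by $\Lambda_-(\p+\bk)$ from the left and by $\Lambda_+(\p)$ from the right. The result is
\[
-\big(e(\p+\bk)+e(\p)\big)\Lambda_-(\p+\bk)\Lambda_+(\p)=\Lambda_-(\p+\bk)(\al\cdot\bk)\Lambda_+(\p),
\]
and $\al\cdot\bk$ has norm $|\bk|$.
\end{proof}

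\subsection{Coulomb Terms}

Put $\kappa:=2\alpha(Z+N-1)$.

\begin{lemma}\label{Coulomb lemma}
Let $\bk\in\R^3$ and $u\in L_2(\R^{3N},\C^{4^N})$.
\begin{itemize}
\item[\rm(i)] If $\nabla_\y u\in L_2$, then $\|Uu\|\leqslant\kappa\|(\p-\bk)u\|$.
\item[\rm(ii)] If $\Lambda_+u=u$, then $r:=\Lambda_-e^{i\bk\cdot\y}u$ satisfies
\[
\|r\|\leqslant|\bk|\|u\|,\qquad\big\||\y|^{-1}r\big\|\leqslant2|\bk|\|u\|,\qquad\|Ur\|\leqslant\kappa|\bk|\|u\|.
\]
\end{itemize}
\end{lemma}

\begin{proof}
For (i), apply Hardy's inequality in $\y$ to $e^{-i\bk\cdot\y}u$, with centres $\mathbf 0,\x_1,\dots,\x_{N-1}$. For (ii), the Fourier transforms in $\y$ are related by
\[
\hat r(\p+\bk)=\Lambda_-(\p+\bk)\Lambda_+(\p)\hat u(\p).
\]
Lemma~\ref{projector lemma} therefore gives $\|r\|^2+\|\nabla_\y r\|^2\leqslant|\bk|^2\|u\|^2$, and Hardy's inequality yields the other two bounds.
\end{proof}

\subsection{Adding an Electron}

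For $\phi\in\mathfrak H^{N-1}$ and $f\in\Lambda_+L_2(\R^3,\C^4)$ let $\phi\wedge f:=\sqrt N\,P_A(\phi\otimes f)\in\mathfrak H^N$.

\begin{lemma}\label{adding lemma}
Let $\phi\in\Dom\cH_{N-1}$, $\|\phi\|=1$, and $f\in\Lambda_+H^1(\R^3,\C^4)$.
\begin{itemize}
\item[\rm(i)] There is a compact operator $\gamma$ in $L_2(\R^3,\C^4)$, depending only on $\phi$, such that
\[
\sqrt N\,\langle\phi\wedge f,\phi\otimes h\rangle=\langle f,(1-\gamma)h\rangle,\qquad h\in L_2(\R^3,\C^4).
\]
In particular, $\|\phi\wedge f\|^2=\langle f,(1-\gamma)f\rangle$.
\item[\rm(ii)] One has $\phi\wedge f\in\Dom\cH_N$, and for every $\mu\in\R$
\begin{gather*}
(\cH_N-E_{N-1}-\mu)(\phi\wedge f)=\sqrt N\,P_A\LN w,\\
w:=\big((\cH_{N-1}-E_{N-1})\phi\big)\otimes f+\phi\otimes(D-\mu)f+U(\phi\otimes f).
\end{gather*}
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $T_n$ exchange the $n^{th}$ and the last electron. Since $\phi$ is antisymmetric, $NP_A(\phi\otimes f)=(1-\sum_{n<N}T_n)(\phi\otimes f)$, and all the $T_n$ contribute equally to the inner product with $\phi\otimes h$. The identity thus holds with $\gamma$ the one--particle density matrix of $\phi$, whose kernel is
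\[
\gamma(x,x')=(N-1)\int\phi(x,X)\overline{\phi(x',X)}\,dX.
\]
Here $x$ and $x'$ include the spinor index, $X$ stands for the other $N-2$ electrons, and $\gamma=0$ if $N=1$. The kernel is square integrable by the Schwarz inequality, so $\gamma$ is compact.

(ii) Clearly $\phi\wedge f\in\mathfrak H^N\cap H^{1/2}$, and $w\in L_2$ by Lemma~\ref{Coulomb lemma}(i). Let $u\in\mathfrak H^N\cap H^{1/2}$. For almost every value of the last variable, $u$ lies in the form domain of $\cH_{N-1}$. Hence $q'[u,\phi\otimes f]=\langle u,(\cH_{N-1}\phi)\otimes f\rangle$. Since $q_N[u,\phi\wedge f]=\sqrt N\,q_N[u,\phi\otimes f]$, formula \eqref{splitting} gives
\[
q_N[u,\phi\wedge f]-(E_{N-1}+\mu)\langle u,\phi\wedge f\rangle=\sqrt N\,\langle u,w\rangle.
\]
By the definition of $\cH_N$, this is the claim.
\end{proof}

\section{Proof of Theorem~\ref{HVZ}: ``Easy Part''}\label{easy part}

Given $\mu\geqslant1$ and $\delta>0$, choose $\bk$ with $e(\bk)=\mu$ and a normalized $\phi\in\Dom\cH_{N-1}$ with $\|(\cH_{N-1}-E_{N-1})\phi\|\leqslant\delta$. The functions $f\in\Lambda_+L_2(\R^3,\C^4)$ whose Fourier transform vanishes for $|\p-\bk|>\delta$ form an infinite--dimensional subspace of $H^1$. As $\gamma$ is compact, this subspace contains a normalized $f$ with $\|\gamma f\|\leqslant3/4$. By Lemma~\ref{adding lemma}(i), $\|\phi\wedge f\|\geqslant1/2$.

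The inequality $|e(\p)-e(\bk)|\leqslant|\p-\bk|$ gives $\|(D-\mu)f\|\leqslant\delta$, and Lemma~\ref{Coulomb lemma}(i) gives $\|U(\phi\otimes f)\|\leqslant\kappa\delta$. By Lemma~\ref{adding lemma}(ii),
\[
\big\|(\cH_N-E_{N-1}-\mu)(\phi\wedge f)\big\|\leqslant\sqrt N\,(2+\kappa)\delta.
\]
Since $\delta$ is arbitrary, $E_{N-1}+\mu\in\sigma(\cH_N)$. The spectrum thus contains $[E_{N-1}+1,\infty)$. This half--line has no isolated points, so it belongs to the essential spectrum.

\section{Proof of Theorem~\ref{HVZ}: ``Hard Part''}\label{hard part}

Fix $\lambda<E_{N-1}+1$. We have to show that $\lambda\notin\sigma_{\mathrm{ess}}(\cH_N)$.

\subsection{Translations in Momentum Space}

\begin{lemma}\label{boost lemma}
There is a constant $C$ such that for all $\psi\in\Dom\cH_N$, $\bk\in\R^3$ and $n=1,\dots,N$
\begin{equation}\label{boost}
\big\|(e^{i\bk\cdot\x_n}-1)\psi\big\|\leqslant C\big(|\bk|\|\psi\|+\|(\cH_N-\lambda)\psi\|\big).
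\end{equation}
\end{lemma}

\begin{proof}
We may take $\|\psi\|=1$ and, by antisymmetry, $n=N$. Put
\[
F:=e^{i\bk\cdot\y}-1,\qquad\xi:=\Lambda_+F\psi,\qquad r:=\Lambda_-F\psi,\qquad s:=\Lambda_-\overline F\xi.
\]
All three functions lie in $H^{1/2}$. Since $r=\Lambda_-e^{i\bk\cdot\y}\psi$ and $s=\Lambda_-e^{-i\bk\cdot\y}\xi$, Lemma~\ref{Coulomb lemma}(ii) gives
\begin{equation}\label{remainders}
\|r\|\leqslant|\bk|,\quad\big\||\y|^{-1}r\big\|\leqslant2|\bk|,\quad\|Ur\|\leqslant\kappa|\bk|,\quad\|Us\|\leqslant\kappa|\bk|\|\xi\|.
\end{equation}
Let $q[u,v]:=q_N[u,v]-\lambda\langle u,v\rangle$. We estimate $q[\xi,\xi]$ from both sides.

\emph{Lower bound.} The function $\xi$ belongs to $\LN H^{1/2}$ and is antisymmetric in the first $N-1$ electrons. Hence $q'[\xi,\xi]\geqslant E_{N-1}\|\xi\|^2$ and $\langle\xi,D\xi\rangle\geqslant\|\xi\|^2$. Moreover, $U\geqslant-\alpha Z/|\y|$. From $\xi=F\psi-r$, $|F|\leqslant|\bk||\y|$ and \eqref{remainders} we get $\||\y|^{-1}\xi\|\leqslant3|\bk|$. Thus \eqref{splitting} yields
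\begin{equation}\label{lower}
q[\xi,\xi]\geqslant(E_{N-1}+1-\lambda)\|\xi\|^2-3\alpha Z|\bk|\|\xi\|.
\end{equation}

\emph{Upper bound.} In \eqref{splitting} only $U$ fails to commute with $\Lambda_\pm$, so $q[\xi,r]=\langle\xi,Ur\rangle$ and $q[s,\psi]=\langle Us,\psi\rangle$. Only $D$ fails to commute with $F$, and $[D,F]=e^{i\bk\cdot\y}\al\cdot\bk$. Therefore
\begin{align*}
q[\xi,\xi]&=q[\xi,F\psi]-\langle\xi,Ur\rangle\\
&=q[\overline F\xi,\psi]+\langle\xi,[D,F]\psi\rangle-\langle\xi,Ur\rangle\\
&=q[\Lambda_+\overline F\xi,\psi]+\langle Us,\psi\rangle+\langle\xi,[D,F]\psi\rangle-\langle\xi,Ur\rangle.
\end{align*}
By \eqref{weak equation}, the first term in the last line equals $\langle\Lambda_+\overline F\xi,(\cH_N-\lambda)\psi\rangle$. Using $|F|\leqslant2$ and \eqref{remainders}, we obtain
\begin{equation}\label{upper}
q[\xi,\xi]\leqslant\big(2\|(\cH_N-\lambda)\psi\|+(2\kappa+1)|\bk|\big)\|\xi\|.
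\end{equation}

Together, \eqref{lower} and \eqref{upper} give
\[
(E_{N-1}+1-\lambda)\|\xi\|\leqslant2\|(\cH_N-\lambda)\psi\|+(2\kappa+1+3\alpha Z)|\bk|.
\]
Since $\|F\psi\|\leqslant\|\xi\|+|\bk|$, inequality \eqref{boost} follows.
\end{proof}

\subsection{Completion of the Proof}\label{completion}

The Kolmogorov--Riesz theorem \cite[Theorem~5]{HH} says that a bounded sequence $(u_j)$ in $L_2(\R^d)$ has a norm convergent subsequence if
\begin{equation}\label{KR}
\lim_{M\to\infty}\sup_j\int_{|\mathbf P|>M}|u_j(\mathbf P)|^2\,d\mathbf P=0\quad\text{and}\quad\lim_{\K\to\mathbf 0}\sup_j\|u_j(\cdot-\K)-u_j\|=0.
\end{equation}
Applied to each component, it holds for vector--valued functions as well.

Suppose that $\lambda\in\sigma_{\mathrm{ess}}(\cH_N)$. By Weyl's criterion there is an orthonormal sequence $\psi_j\in\Dom\cH_N$ with $\delta_j:=\|(\cH_N-\lambda)\psi_j\|\to0$. By \eqref{coercive} it is bounded in $H^{1/2}$, so the Fourier transforms $u_j:=\hat\psi_j$ satisfy the first condition in \eqref{KR}. For $\K=(\bk_1,\dots,\bk_N)$, Lemma~\ref{boost lemma} gives
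\[
\|u_j(\cdot-\K)-u_j\|\leqslant\sum_{n=1}^N\big\|(e^{i\bk_n\cdot\x_n}-1)\psi_j\big\|\leqslant CN\big(|\K|+\delta_j\big).
\]
Given $\varepsilon>0$, we have $\delta_j<\varepsilon$ except for finitely many $j$. For each of these, the left side tends to zero as $\K\to\mathbf 0$, by continuity of translations in $L_2$. So the second condition in \eqref{KR} also holds. The orthonormal sequence $(u_j)$ then has a convergent subsequence, which is impossible. Theorem~\ref{HVZ} is proved.\qed

\section{Existence of Eigenvalues}\label{eigenvalues}

\paragraph{1.}
We prove Theorem~\ref{binding} by induction on $N$. Put $\zeta:=\alpha(Z-N+1)>0$. The operator $\cH_{N-1}$ has a normalized ground state $\phi$. For $N=1$ this is trivial. For $N>1$ it holds because, by the induction hypothesis and Theorem~\ref{HVZ}, $E_{N-1}$ lies below the essential spectrum of $\cH_{N-1}$.

Let $\mathcal G$ be the space of all $g\in C_0^\infty(\R^3\setminus\{\mathbf 0\},\C^4)$ with $\beta g=g$. For $g\in\mathcal G$ and $R>0$ define
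\[
g_R(\y):=R^{-3/2}g(\y/R),\qquad f_R:=\Lambda_+g_R,\qquad\Psi_R:=\phi\wedge f_R.
\]
We claim that
\begin{equation}\label{limit}
\lim_{R\to\infty}R\,\big\langle\Psi_R,(\cH_N-E_{N-1}-1)\Psi_R\big\rangle=-\zeta\int\frac{|g(\y)|^2}{|\y|}\,d\y.
\end{equation}
By Lemma~\ref{adding lemma}(ii), the inner product on the left equals $\sqrt N\langle\Psi_R,w_R\rangle$, where
\[
w_R:=\phi\otimes(D-1)f_R+U(\phi\otimes f_R).
\]

\paragraph{2.}
Let $h(\y):=g(\y)/|\y|$ and $h_R(\y):=R^{-3/2}h(\y/R)$. We show that
\begin{equation}\label{norm limit}
\|Rw_R+\zeta\,\phi\otimes h_R\|\to0\qquad(R\to\infty).
\end{equation}
The condition $\beta g=g$ means that $\hat g_R(\p)=\Lambda_+(\mathbf 0)\hat g_R(\p)$. Lemma~\ref{projector lemma}, applied to $\Lambda_-(\p)\Lambda_+(\mathbf 0)$, gives $|\hat g_R(\p)-\hat f_R(\p)|\leqslant|\p||\hat g_R(\p)|$. Also $0\leqslant e(\p)-1\leqslant|\p|^2$. By scaling,
\begin{equation}\label{scaling}
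\|f_R-g_R\|=O(R^{-1}),\qquad\|\nabla(f_R-g_R)\|+\|(D-1)f_R\|=O(R^{-2}).
\end{equation}
With Lemma~\ref{Coulomb lemma}(i) this implies $\|w_R-U(\phi\otimes g_R)\|=O(R^{-2})$. Next, since $h_R=R|\y|^{-1}g_R$,
\[
RU(\phi\otimes g_R)+\zeta\,\phi\otimes h_R=\alpha\sum_{n<N}\Big(\frac R{|\y-\x_n|}-\frac R{|\y|}\Big)\phi\otimes g_R.
\]
The squared norm of the $n^{th}$ term of the sum is
\[
\int_{\R^{3(N-1)}}|\phi(\X)|^2\,\omega(\x_n/R)\,d\X,\qquad\omega(\z):=\int\Big(\frac1{|\y-\z|}-\frac1{|\y|}\Big)^2|g(\y)|^2\,d\y.
\]
The function $\omega$ is bounded by Hardy's inequality, and $\omega(\z)\to0$ as $\z\to\mathbf 0$ because $g$ vanishes near the origin. Dominated convergence proves \eqref{norm limit}.

\paragraph{3.}
Since $\|\Psi_R\|\leqslant\sqrt N\|g\|$, relation \eqref{norm limit} and Lemma~\ref{adding lemma}(i) give
\[
R\sqrt N\,\langle\Psi_R,w_R\rangle=-\zeta\,\langle f_R,(1-\gamma)h_R\rangle+o(1).
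\]
The functions $h_R$ tend weakly to zero and $\gamma$ is compact, so $\|\gamma h_R\|\to0$. By \eqref{scaling}, $\langle f_R,h_R\rangle\to\langle g,h\rangle$. This proves \eqref{limit}.

\paragraph{4.}
Let $\mathcal M\subset\mathcal G$ be any finite--dimensional subspace. As $\Psi_R$ depends linearly on $g$, relation \eqref{limit} says that a family of Hermitian forms on $\mathcal M$ converges pointwise to a negative definite form. By polarization their matrices converge, so the forms are negative definite for large $R$. For such $R$ the map $g\mapsto\Psi_R$ is injective on $\mathcal M$, and the form of $\cH_N-E_{N-1}-1$ is negative definite on its range. By the min--max principle, the spectral subspace of $\cH_N$ for $(-\infty,E_{N-1}+1)$ has dimension at least $\dim\mathcal M$, which is arbitrary. By Theorem~\ref{HVZ}, the spectrum in this interval consists of isolated eigenvalues of finite multiplicity. Hence there are infinitely many of them, and Theorem~\ref{binding} is proved.\qed

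\end{document}
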